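\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\IS}{\mathsf{IS}^1_2}
\newcommand{\LBe}{\mathsf{LB}^{\mathsf{exp}}}
\newcommand{\LBp}{\mathsf{LB}^{\mathsf{poly}}}
\newcommand{\Error}{\mathsf{Error}_M}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Circuit}{\mathsf{Circuit}}
\newcommand{\CSAT}{\mathsf{CircuitSAT}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\eqdef}{\triangleq}

\title{A Simple Proof of the Unprovability of Circuit Lower Bounds\\
in Intuitionistic $\mathsf{S}^1_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

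\begin{document}
\maketitle

\begin{abstract}
Chen, Li, and Oliveira showed that the intuitionistic theory $\IS$ cannot prove
worst-case lower bounds for $\NP$ against co-nondeterministic circuits, even for
a suitable fixed-polynomial size bound. Their argument goes through lower bounds
against refuters and a bootstrapping procedure. We give a short proof that uses
neither. The lower bound sentence asserts that every small circuit makes one of
two kinds of error. An intuitionistic proof yields an algorithm that tells which
kind, and this single bit decides satisfiability.

We also give a short separate argument for the semi-classical variants of the
theorem, and extend the theorem to lower bounds asserted only on infinitely many
input lengths.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

The unprovability theorems of Pich and Santhanam \cite{PS21} and of Li and
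Oliveira \cite{LO23} for classical bounded arithmetic concern average-case
hardness against circuits of sub-exponential size. Chen, Li, and Oliveira
\cite{CLO25} reached \emph{worst-case} hardness and \emph{fixed-polynomial} size
by passing to Buss's intuitionistic theory $\IS$ \cite{Bus86}.

From a hypothetical proof of a lower bound for a language $L$, they extract a
\emph{refuter}, that is, an algorithm that finds an input $x$ on which a given
circuit disagrees with $L$. To turn the refuter into an algorithm for $L$, they
must then determine whether $x\in L$, which is another instance of the original
problem. They do so by exhaustive search in one regime of parameters
\cite[Lemma 3.1]{CLO25}, and by bootstrapping the refuter through a decreasing
sequence of input lengths in the other \cite[Lemma 3.4]{CLO25}. The purpose of
this paper is to show that this difficulty can be avoided, because the
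hypothetical proof already supplies the missing bit.

\subsection{Results}\label{sec:results}

We begin with the sentences studied in \cite[Section 1.2]{CLO25}.

\paragraph{Formalizations.}
Let $M$ be a nondeterministic polynomial-time machine, $s$ a size bound, and
$n_0\in\bbN$. Write $M(x,y)$ for the output of $M$ on input $x$ and guess $y$. A
co-nondeterministic circuit $D$ accepts $x$ if $D(x,z)=1$ for all $z$. It can
err by rejecting a member of $L(M)$ or by accepting a non-member:
\begin{align*}
\Err_1(D,n,x)&\eqdef \exists y,z\in\zo^{s(n)}\,\big(M(x,y)=1\wedge D(x,z)=0\big),\\
\Err_0(D,n,x)&\eqdef \forall y,z\in\zo^{s(n)}\,\big(M(x,y)=0\wedge D(x,z)=1\big).
\end{align*}
With $\Error\eqdef\Err_1\vee\Err_0$, the sentence $\LBp(M,s,n_0)$ is
\begin{equation}\label{eq:LB}
\forall N\,\forall n\,\forall D\,
\big(G(N,n,D)\rightarrow \exists x\in\zo^n\ \Error(D,n,x)\big),
\end{equation}
where $G(N,n,D)$ says that $n=|N|$, that $n\ge n_0$, and that $D$ is a
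co-nondeterministic circuit with $n$ inputs and size at most $s(n)$. Here $|N|$
is the binary length of $N$. Replacing $n=|N|$ by $n=||N||$ gives the sentence
$\LBe(M,s,n_0)$.

We give a new proof of the main theorem of \cite{CLO25}.

\begin{thm}[{\cite[Theorem 1.1]{CLO25}}]\label{thm:main}
Let $M$ be any nondeterministic polynomial-time machine.
\begin{enumerate}[label=(\roman*)]
\item \emph{[Exponential Regime]} For every rational $\delta>0$ and every
$n_0\in\bbN$, $\IS\nvdash\LBe(M,2^{n^\delta},n_0)$.
\item \emph{[Polynomial Regime]} There is an integer $k\ge1$ such that, for every
$n_0\in\bbN$, $\IS\nvdash\LBp(M,n^k,n_0)$.\footnote{The statement in
\cite{CLO25} allows $k$ to depend on $n_0$. Their argument gives the stronger
form above, so this is the form we prove. Neither proof makes $k$ explicit.}
\end{enumerate}
\end{thm}

Like the original proof, ours starts from the witnessing theorem for $\IS$. We
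apply it to the choice between $\Err_1$ and $\Err_0$, and never compute $x$.
Given a Boolean circuit $F$, consider $D(x,z)\eqdef\neg F(z)$. If $F$ is
satisfiable, then $D$ rejects everything and only $\Err_1$ can hold. Otherwise
$D$ accepts everything and only $\Err_0$ can hold. One call to the witnessing
function therefore decides whether $F$ is satisfiable (Lemma~\ref{lem:main}).
The two items of the theorem follow from two choices of $n$.

The complete proof is in Section~\ref{sec:proof}. Section~\ref{sec:general}
contains extensions on which it does not depend. In particular, it is observed in
\cite[Section 5]{CLO25} that Theorem~\ref{thm:main} survives when $\Error$ is
replaced by any formula with the same meaning over $\bbN$. We recover this
variant as well, again without exhaustive search or iterated use of a refuter.

\subsection{Related work}

The closest work is \cite{CLO25}, whose proof of Theorem~\ref{thm:main} is the
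only earlier one we know. Two ideas come from there: using a circuit that ignores
its input, and concluding that a provable lower bound leads to a false one. That
a constructive proof of a disjunction determines a true disjunct is a standard
principle, made algorithmic by Kleene's realizability \cite{Kle45}. Feasible
forms of it appear in \cite{Bus86,CU93} for arithmetic and in \cite{BM99,BP01}
for propositional logic. Our contribution is the observation that applying this
principle to $\Error$ makes the refuter lower bounds unnecessary.

Other unprovability results in the intuitionistic setting concern extended Frege
lower bounds \cite{CU93} and, conditionally, circuit lower bounds via natural
proofs \cite{GP13}. On the classical side, Je\v{z}il and Tsintsilidas
\cite{JT26} recently extended the average-case theorem of \cite{PS21} to a theory
with additional induction.

\section{Preliminaries}

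\subsection{Intuitionistic bounded arithmetic}\label{sec:prelim}

We refer to \cite{Bus86,CU93} for the definition of $\IS$. The theory is sound,
i.e., its theorems are true in $\bbN$, and it proves excluded middle for
quantifier-free formulas (see \cite{Bus92}). Every polynomial-time function has a
$\Sigma^{b+}_1$-formula $\chi(\vec a,v)$ that defines its graph and satisfies
$\IS\vdash\forall\vec a\,\exists!v\,\chi(\vec a,v)$ \cite[Corollary 2.7]{CU93}.
The only other result about $\IS$ that we use is the following.

\begin{thm}[Witnessing Theorem \cite{Bus86,CU93}]\label{thm:wit}
If $\IS\vdash\forall\vec a\,\exists b\,\varphi(\vec a,b)$, where $\varphi$ is any
formula, then some polynomial-time function $f$ satisfies
$\bbN\models\forall\vec a\,\varphi(\vec a,f(\vec a))$. In addition, there is a
formula $\psi$ for which $\IS$ proves $\forall\vec a\,\exists!b\,\psi(\vec a,b)$
and $\forall\vec a\,\forall b\,(\psi(\vec a,b)\rightarrow\varphi(\vec a,b))$.
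\end{thm}

The second assertion is needed only in Proposition~\ref{prop:io}.

\paragraph{Formalization of lower bounds.}
As in \cite[Section 2.1]{CLO25}, the size bound $s$ is constructible, and
polynomial-time notions are expressed through the definitions $\chi$ above. Thus
$G$ is the conjunction of two atomic formulas and a formula
$\Circuit_s(D,n)\eqdef\chi(D,n,1)$, where $\chi$ defines the test that $D$ is a
circuit of the required format and size. Taking the unique $v$ with
$\chi(D,n,v)$ and using $v=1\vee v\ne1$, we get
\begin{equation}\label{eq:dec}
\IS\vdash G\vee\neg G.
\end{equation}
In particular, \eqref{eq:LB} is provably equivalent to the prenex sentence
$\forall N\,\forall n\,\forall D\,\exists x\,(G\rightarrow x\in\zo^n\wedge\Error)$.%
\footnote{The prenex display in \cite[Section 2.1]{CLO25} has the length
condition on $x$ in the premise. We read it as part of the conclusion, in
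agreement with \cite[Section 1.2]{CLO25}, since otherwise the sentence would hold
vacuously.}

\subsection{Complexity theory}

Circuits have fan-in two, and their size is the number of gates, inputs included.
In $D(x,z)$, bits of $z$ beyond those that $D$ reads are ignored. We use two
textbook results \cite{AB09}: the satisfiability problem $\CSAT$ for Boolean
circuits is $\NP$-complete, and algorithms running in time $t(n)\ge n$ can be
simulated by circuits of size $\poly(t(n))$.

For a Boolean circuit $F(z)$ of size $\ell$, let $D_{F,n}$ be the
co-nondeterministic circuit
\[
D_{F,n}(x,z)\eqdef\neg F(z),\qquad x\in\zo^n .
\]
It has size $n+\ell+1$ and can be written down in time $\poly(n,\ell)$.

When $s(n)$ bounds the running time of $M$, the formula $\Error(D,n,x)$ holds in
$\bbN$ exactly when $D$ and $L(M)$ disagree on $x$. Since deterministic circuits
are special co-nondeterministic circuits, we have the following.

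\begin{fact}\label{fact:false}
Suppose that, at some input length $n\ge n_0$, both the running time of $M$ and
the deterministic circuit complexity of $L(M)$ are at most $s(n)$. Then
$\LBe(M,s,n_0)$ and $\LBp(M,s,n_0)$ are false, and hence unprovable in $\IS$.
\end{fact}

\section{Unprovability of Lower Bounds in \texorpdfstring{$\IS$}{IS12}}
\label{sec:proof}

In this section, we extract a satisfiability algorithm from a proof of the lower
bound and deduce Theorem~\ref{thm:main}.

\subsection{Satisfiability algorithms from proofs of lower bounds}

\begin{lem}\label{lem:main}
Suppose that $\IS$ proves $\LBp(M,s,n_0)$ (resp.\ $\LBe(M,s,n_0)$). Then there is
a polynomial-time function $f$ such that
\[
f(N,n,D_{F,n})=1\iff F\text{ is satisfiable}
\]
whenever $F$ is a circuit of size $\ell$, $n=|N|$ (resp.\ $n=||N||$), $n\ge n_0$,
and $n+\ell+1\le s(n)$.
\end{lem}

\begin{proof}
Let $\varphi(N,n,D,b)$ be the formula
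\begin{equation}\label{eq:phi}
G\rightarrow\Big(\big(b=1\wedge\exists x\in\zo^n\,\Err_1\big)\vee
\big(b=0\wedge\exists x\in\zo^n\,\Err_0\big)\Big).
\end{equation}
We prove $\exists b\,\varphi$ in $\IS$ by cases, using \eqref{eq:dec}. If
$\neg G$, take $b=0$. If $G$, then \eqref{eq:LB} gives an $x\in\zo^n$ with
$\Err_1\vee\Err_0$. Take $b=1$ in the first case and $b=0$ in the second. By
Theorem~\ref{thm:wit}, there is a polynomial-time $f$ such that
$\varphi(N,n,D,f(N,n,D))$ always holds in $\bbN$.

Now let $F,N,n$ be as in the statement, so that $G(N,n,D_{F,n})$ is true, and let
$b=f(N,n,D_{F,n})$. If $b=1$, then $\Err_1$ holds for some $x$. Hence
$\neg F(z)=0$ for some $z$, and $F$ is satisfiable. If $b\ne1$, then $\Err_0$
holds for some $x$. Hence $\neg F(z)=1$ for all $z\in\zo^{s(n)}$, and $F$, which
has at most $s(n)$ inputs, is unsatisfiable.
\end{proof}

\subsection{Unprovability of lower bounds via satisfiability algorithms}

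\begin{thm}[Restatement of Theorem~\ref{thm:main} Item (\emph{i})]
For every nondeterministic polynomial-time machine $M$, rational $\delta>0$, and
$n_0\in\bbN$, $\IS\nvdash\LBe(M,2^{n^\delta},n_0)$.
\end{thm}

\begin{proof}
Suppose the sentence is provable. Given a circuit $F$ of size $\ell$, let
$n\eqdef\lceil\log\ell\rceil^{\lceil2/\delta\rceil}$, and let $N$ consist of
$2^{n-1}$ ones in binary, so that $||N||=n$. For large $\ell$ we have $n\ge n_0$
and $2^{n^\delta}\ge\ell^{\log\ell}\ge n+\ell+1$. Thus Lemma~\ref{lem:main}
decides $\CSAT$ in time $\poly(\ell,2^n)=2^{(\log\ell)^{O(1)}}$. By
$\NP$-completeness, $L(M)$ has circuits of quasi-polynomial size. The sentence is
then false by Fact~\ref{fact:false}, a contradiction.
\end{proof}

\begin{thm}[Restatement of Theorem~\ref{thm:main} Item (\emph{ii})]\label{thm:poly}
For every nondeterministic polynomial-time machine $M$ there is an integer
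$k\ge1$ such that $\IS\nvdash\LBp(M,n^k,n_0)$ for every $n_0\in\bbN$.
\end{thm}

\begin{proof}
If $k=2$ does not work, then $\IS\vdash\LBp(M,n^2,n_0)$ for some $n_0$. With
$n\eqdef\ell$ and $N\eqdef2^\ell-1$, Lemma~\ref{lem:main} decides $\CSAT$ in
polynomial time on circuits of size $\ell\ge\max\{n_0,3\}$. Hence $\PT=\NP$.
Choose $k$ so that, for all large $n$, both the running time of $M$ and the
circuit complexity of $L(M)$ are at most $n^k$. This $k$ works by
Fact~\ref{fact:false}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Interpretation and Generalization of the Proof}\label{sec:general}

\paragraph{Interpretation.}
The machine $M$ plays no role in Lemma~\ref{lem:main}. In effect, the lower bound
sentence contains the law of excluded middle for satisfiability, and this is what
the proof exploits. For example, if $\PT\ne\NP$, the proof of
Theorem~\ref{thm:poly} shows that $\LBp(M,n^k,n_0)$ is unprovable for
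\emph{every} $M$ and \emph{every} rational $k>1$, however large the polynomial
running time of $M$ is.

\paragraph{Semi-classical formalizations.}
If $\Error$ is replaced by, say, its double-negation translation, a proof need no
longer identify a disjunct. For such sentences we use the self-reduction that
\cite{CLO25} obtain from a refuter. However, it suffices to apply it once, at a
well-chosen input length.

\begin{lem}\label{lem:record}
Let $C(\ell)$ be the deterministic circuit complexity of a language $L$ on length
$\ell$, and assume that $C(\ell)/\ell$ is unbounded. Suppose that for every large
$\ell$ there are $1\le m\le\ell/2$ and a circuit $g\colon\zo^\ell\to\zo^m$ of
size at most $t(\ell)$ such that $u\in L\iff g(u)\in L$ for all $u$. Then
$C(\ell)\le2t(\ell)$ for infinitely many $\ell$.
\end{lem}

\begin{proof}
Infinitely many $\ell$ satisfy $C(\ell)/\ell\ge C(m)/m$ for all $1\le m\le\ell$.
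For every large such $\ell$,
\[
C(\ell)\le t(\ell)+C(m)\le t(\ell)+C(\ell)/2.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Section 5]{CLO25}}]\label{thm:robust}
Theorem~\ref{thm:main} remains valid if each lower bound sentence is replaced by
a sentence $\forall N\,\forall n\,\forall D\,\exists x\,\theta$, where $\theta$
is any formula equivalent over $\bbN$ to $G\rightarrow(x\in\zo^n\wedge\Error)$.
\end{thm}

By \eqref{eq:dec}, this covers the replacement of $\Error$ in \eqref{eq:LB} by
any formula equivalent to it over $\bbN$.

\begin{proof}
Let $L=L(M)$. Fix an integer $c\ge1$ such that, for $\ell\ge2$, the machine $M$
runs in time $\ell^c$, and each $u\in\zo^\ell$ reduces in polynomial time to a
circuit $F_u$ of size at most $\ell^c$ that is satisfiable exactly when $u\in L$.
Set
\begin{align*}
s(n)&\eqdef2^{n^\delta}, & m&\eqdef\lceil\log\ell\rceil^{\lceil2/\delta\rceil}
 &&\text{for Item (\emph{i})},\\
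s(n)&\eqdef n^{c+1}, & m&\eqdef\lfloor\ell/2\rfloor &&\text{for Item (\emph{ii})}.
\end{align*}
If the sentence with size bound $s$ is unprovable for every $n_0$, we are done.
Otherwise, soundness gives $C(\ell)>s(\ell)$ for all large $\ell$, and
Theorem~\ref{thm:wit} gives a polynomial-time function $R(N,n,D)$ witnessing $x$.

For large $\ell$ we have $m\le\ell/2$ and $m+\ell^c+1\le s(m)$. Let $N$ be least
with $||N||=m$ (resp.\ $|N|=m$), and put $g(u)\eqdef R(N,m,D_{F_u,m})$. The
circuit $D_{F_u,m}$ errs on $g(u)$, so
\[
g(u)\in L\iff D_{F_u,m}\text{ rejects }g(u)\iff u\in L .
\]
Hence Lemma~\ref{lem:record} applies. In Item (\emph{i}), $t$ is
quasi-polynomial, which contradicts $C(\ell)>2^{\ell^\delta}$. In Item
(\emph{ii}), $t$ is polynomial, so $C(\ell)\le\ell^k$ infinitely often for some
integer $k\ge c$. By Fact~\ref{fact:false}, the sentence with size bound $n^k$ is
then false for every $n_0$.
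\end{proof}

The same lemma recovers the non-uniform refuter lower bounds of \cite{CLO25}. A
\emph{refuter against size $s$} for formula satisfiability $\SAT$ is a circuit
family that, for all large $n$, maps each $n$-input co-nondeterministic circuit
of size at most $s(n)$ to an $n$-bit string on which that circuit disagrees with
$\SAT$.

\begin{cor}[{\cite[Theorem 1.2]{CLO25}}]
\emph{(i)} If $1<k<a<k^2$, there is no refuter of size $n^a$ against size $n^k$.
\emph{(ii)} For some integer $k$, there is no polynomial-size refuter against
size $n^k$.
\end{cor}

\begin{proof}
A refuter against size $s$ implies that $C(\ell)>s(\ell)$ for large $\ell$, and
it can take the place of $R$ in the preceding proof. This gives (\emph{ii}). For
(\emph{i}), take $m\eqdef\lceil\ell^\gamma\rceil$ with $1/k<\gamma<k/a$. Since
$\SAT$ is decidable in nondeterministic quasi-linear time, $F_u$ can be obtained
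by substituting $u$ into a fixed circuit of size $\tilde O(\ell)$. For large
$\ell$, the circuit $D_{F_u,m}$ then has size $\tilde O(\ell)\le m^k$, and $g$
has size $\tilde O(\ell)+m^a=o(\ell^k)$. Lemma~\ref{lem:record} now contradicts
$C(\ell)>\ell^k$.
\end{proof}

\paragraph{Hardness on infinitely many input lengths.}
Sentence \eqref{eq:LB} asserts hardness at all large lengths, and the
bootstrapping in \cite{CLO25} calls the refuter at many of them. The algorithm of
Lemma~\ref{lem:main} needs just one length per instance. It therefore also
handles the following weaker sentence, which is not treated in \cite{CLO25}.

\begin{prop}\label{prop:io}
For every nondeterministic polynomial-time machine $M$ there is an integer $k$
such that, with $s(n)=n^k$, $\IS$ does not prove
\[
\forall K\,\exists N\,\Big(|K|\le|N|\wedge\forall D\,\big(\Circuit_s(D,|N|)
\rightarrow\exists x\in\zo^{|N|}\ \Error(D,|N|,x)\big)\Big).
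\]
\end{prop}

\begin{proof}
Suppose the sentence is provable for $k=2$, and let $\psi(K,N)$ be given by the
second assertion of Theorem~\ref{thm:wit}. By the first assertion applied to
$\psi$, the unique $N_K$ satisfying $\psi(K,N_K)$ is computable from $K$ in
polynomial time. Let $\varphi$ be formula \eqref{eq:phi} for the polynomial
regime with $n_0=0$. The case analysis in Lemma~\ref{lem:main} gives
\[
\IS\vdash\forall K\,\forall D\,\exists b\,\exists N\,
\big(\psi(K,N)\wedge\varphi(N,|N|,D,b)\big).
\]
So some polynomial-time $f$ satisfies $\varphi(N_K,|N_K|,D,f(K,D))$ for all $K$
and $D$. Given $F$ of size $\ell\ge3$, put $K\eqdef2^\ell-1$ and $n\eqdef|N_K|$.
Then $\ell\le n\le\poly(\ell)$ and $n+\ell+1\le n^2$. As in Lemma~\ref{lem:main},
$f(K,D_{F,n})=1$ exactly when $F$ is satisfiable. Thus $\PT=\NP$, and the
sentence is false for all sufficiently large $k$.
\end{proof}

\end{document}
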